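\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\Dgr}{\mathsf D^{\mathsf b}_{\mathsf{gr}}}
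\newcommand{\Dsg}{\mathsf D_{\mathsf{sg}}}
\newcommand{\sfT}{\mathsf T}
\newcommand{\mcE}{\mathcal E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}

\title[Self-extensions and periodicity]
{Self-extensions and periodicity for pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Auslander--Reiten conjecture is proved, in positive characteristic,
for finite dimensional pointed Hopf algebras with abelian group of
group-like elements and for their duals. This includes all connected
Hopf algebras. Such an algebra, unless it is semisimple, is also shown
to have a non-nilpotent cohomology class of positive degree and enough
periodic modules. Finite generation of cohomology is not known for
these algebras and is not used. Its place is taken by a tower of
self-maps of the diagonal bimodule, which is constructed for every
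filtered algebra in positive characteristic whose associated graded
algebra has finitely generated cohomology.
\end{abstract}

\keywords{Auslander--Reiten conjecture, filtered algebra, Hochschild
  cohomology, periodic module, pointed Hopf algebra}

\subjclass[2020]{16E30 (primary); 16E40, 16T05, 16W70}

\maketitle \setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and
$H$ a finite dimensional Hopf algebra over $k$. Modules are assumed to
be finite dimensional, and $\tExt^*_H$ denotes Tate cohomology. We
consider the following condition.
\begin{itemize}
\item[(P)] One of $H$ and $H^*$ is pointed, and the commutator
  subgroup of its group of group-like elements is a $p$-group.
\end{itemize}
It holds for pointed Hopf algebras whose group is abelian or a
$p$-group, and for their duals. In particular it holds for all
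connected and all local Hopf algebras. The main result of this paper is
the following.

\begin{theorem}
\label{ith:gap}
If $H$ satisfies \emph{(P)}, there is an integer $g\ge1$, depending only
on $H$, with this property: whenever $\Ext^n_H(M,N)=0$ for $g$
consecutive positive integers $n$, one has $\tExt^n_H(M,N)=0$ for all
$n\in\bbZ$.
\end{theorem}

The conjecture of Auslander and Reiten \cite{AR} states that a module
$M$ over a finite dimensional algebra $\La$ is projective if
$\Ext^n_\La(M,M\oplus\La)=0$ for all $n>0$. For self-injective algebras
this is also known as Tachikawa's second conjecture. Taking $M=N$ above
gives:

\begin{corollary}
\label{ico:AR}
If $H$ satisfies \emph{(P)} and $M$ is not projective, then
$\Ext^n_H(M,M)\ne0$ for some $n$ in every interval of $g$ consecutive
positive integers. In particular, the Auslander--Reiten conjecture
holds for $H$.
\end{corollary}

The conjecture has recently been disproved for general algebras
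\cite{OpenAI}, and Schulz \cite{Schulz} found long ago a self-injective
algebra with a non-projective module whose self-extensions vanish in
high degrees. So the corollary has to come from the Hopf structure. The
same method produces cohomology classes and periodic modules.

\begin{theorem}
\label{ith:periodic}
Suppose that $H$ satisfies \emph{(P)} and is not semisimple.
\begin{enumerate}
\item The algebra $H^*(H,k)$ contains a non-nilpotent homogeneous
  element of positive degree.
\item There is an integer $e\ge1$ such that every non-zero thick
  subcategory of the stable module category of $H$ contains a
  non-projective module $W$ with $\Omega^eW\cong W$.
\end{enumerate}
\end{theorem}

These statements are proved in Section~\ref{se:pointed}. All of them
would follow from the conjecture of Etingof and Ostrik
\cite[Conjecture~2.18]{EO} that the cohomology of $H$ is finitely
generated, by the theory of support varieties; see \cite{EHSST} and
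\cite{Bergh:2026}. Finite generation is known for cocommutative Hopf
algebras, by Friedlander and Suslin \cite{FS}, and has been studied in
depth for pointed Hopf algebras over abelian groups in characteristic
zero \cite{MPSW,AAPW}. In characteristic $p$ it has been verified for
certain connected and pointed Hopf algebras of dimension $p^3$
\cite{ESW,NWW}, but to our knowledge it is open for connected Hopf
algebras in general. We do not prove it here.

The usual approach to finite generation is to filter $H$ so that its
associated graded algebra is a quantum complete intersection, extended
by a group, and to look for permanent cycles in the resulting spectral
sequence. One then needs a whole system of parameters to survive. Our
observation is that in characteristic $p$ a power of \emph{one}
parameter always survives, namely a parameter on the edge of the region
where the spectral sequence is non-zero. One can pass to its mapping
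cone, where the edge has moved, and repeat. This has nothing to do with
Hopf algebras, and leads to the next result. Condition (Fg), recalled in
Section~\ref{se:fg}, is finite generation of cohomology over Hochschild
cohomology.

\begin{theorem}
\label{ith:tower}
Let $\La$ be a finite dimensional algebra over a field of positive
characteristic, with a filtration such that $\gr\La$ satisfies
\emph{(Fg)}. There are exact triangles of complexes of $\La$-bimodules
\[
K_{i-1}\xra{\ v_i\ }\Si^{n_i}K_{i-1}\lto K_i\lto\qquad(1\le i\le r)
\]
with $K_0=\La$ and $n_i>0$, such that $K_r\lotimes_\La M$ is perfect for
every $\La$-module $M$.
\end{theorem}

The argument is modelled on the construction of periodic self-maps of
finite spectra by Hopkins and Smith \cite{HS}, and on its algebraic
counterpart for the Steenrod algebra \cite{Palmieri}. As in those
settings, $v_i$ is defined on $K_{i-1}$ only, and is not asserted to come
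from a class on $K_0$. The use of iterated cones of self-maps to control
the vanishing of cohomology is familiar from the work of Bergh on
reducible complexity \cite{Bergh:2007}, and of Dwyer, Greenlees, and
Iyengar on virtual smallness \cite{DGI}.

Sections~\ref{se:filtered} to \ref{se:towers} lead up to
Theorem~\ref{ith:tower}. In Section~\ref{se:vanishing} we deduce that
each algebra $\La$ as in that theorem
\begin{itemize}
\item satisfies the Auslander--Reiten conjecture, and has a uniform bound
  on gaps in $\Ext$; see Theorem~\ref{th:gap};
\item has enough periodic objects; see Proposition~\ref{pr:periodic};
\item has a non-nilpotent Hochschild cohomology class of positive
  degree, if its global dimension is infinite; see
  Proposition~\ref{pr:nonnil}.
\end{itemize}
Sections~\ref{se:coideal} and \ref{se:pointed} construct the required
filtration on a Hopf algebra satisfying (P). The result of
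Section~\ref{se:coideal} is a variant of Kharchenko's
Poincar\'e--Birkhoff--Witt theorem \cite{Kharchenko}. We give a short
direct proof of the form needed here.

\section{Filtered algebras}
\label{se:filtered}

This section fixes notation for filtered algebras and their Rees
algebras. Until the end of Section~\ref{se:vanishing}, the field $k$
need not be algebraically closed.

\subsection*{Filtrations}
A \emph{filtration} of a finite dimensional $k$-algebra $\La$ is an
increasing family of subspaces $(F_i\La)_{i\in\bbZ}$, equal to $0$ for
$i\ll0$ and to $\La$ for $i\gg0$, with $1\in F_0\La$ and
$F_i\La\cdot F_j\La\subseteq F_{i+j}\La$. Negative indices are allowed,
so the powers of a nilpotent ideal $J$ define a filtration, with
$F_{-m}\La=J^m$. We write $\gr\La$ for the associated graded algebra.

Two successive filtrations can be replaced by a single one.

\begin{lemma}
\label{le:compose}
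Let $\La$ be filtered, and suppose that $\gr\La$ has a filtration by
graded subspaces. Then $\La$ has a filtration whose associated graded
algebra is isomorphic to $\gr(\gr\La)$, graded by a linear combination of
its two degrees.
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $\gr\La$ adapted to its filtration, and
lift it to a basis $e_1,\dots,e_m$ of $\La$. Let $a_i$ and $b_i$ be the
degrees of $e_i$ for the first and the second filtration. If $e_l$ occurs
in $e_ie_j$, then $(a_l,b_l)\le(a_i+a_j,b_i+b_j)$ in the lexicographic
order. The terms for which equality holds give the multiplication of
$\gr(\gr\La)$. If $e_l$ occurs in $1$, then $(a_l,b_l)\le(0,0)$. For a
large integer $L$, the map $(a,b)\mapsto La+b$ preserves the finitely
many strict inequalities among these. Now filter $\La$ by giving $e_i$
the degree $La_i+b_i$.
\end{proof}

\subsection*{Rees algebras}
Let $\La$ be filtered and set $\Ga=\gr\La$. The Rees algebra
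\[
\wt\La=\bigoplus_{i\in\bbZ}F_i\La\,t^i\subseteq\La[t,t^{-1}]
\]
is a graded algebra, free of finite rank over $k[t]$, with
$\wt\La/(t)=\Ga$ and $\wt\La/(t-1)=\La$. We write $\Db$ for the bounded
derived category of finitely generated modules, and $\Dgr$ for that of
finitely generated graded modules. The twist is given by
$X(w)_i=X_{w+i}$. For $X,Y$ in $\Dgr(\wt\La)$ or in $\Dgr(\Ga)$, set
\[
\Hom^{n,w}(X,Y)=\Hom(X,\Si^nY(w)).
\]
We call $n$ the \emph{degree} and $w$ the \emph{weight}. Thus $t$ has
bidegree $(0,1)$. Over $\Ga$, the sum of these groups over all weights is
$\Ext^n_\Ga(X,Y)$. Derived base change along $t\mapsto0$ and $t\mapsto1$
gives exact functors
\[
\Dgr(\wt\La)\to\Dgr(\Ga),\ X\mapsto\ov X,\quad\text{and}\quad
\Dgr(\wt\La)\to\Db(\La),\ X\mapsto X^\natural,
\]
and $X(w)^\natural\cong X^\natural$. Every $\La$-module $M$ has the form
$\wt M^\natural$; take $\wt M=\bigoplus_i(F_i\La\cdot M)\,t^i$.

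\begin{lemma}
\label{le:rees}
For $X,Y$ in $\Dgr(\wt\La)$ and integers $n,w$, the following hold.
\begin{enumerate}
\item If $\Hom^{n,u}(\ov X,\ov Y)=0$ for all $u\le w$, then
  $\Hom^{n,w}(X,Y)=0$.
\item $\dim_k\Ext^n_\La(X^\natural,Y^\natural)\le
  \dim_k\Ext^n_\Ga(\ov X,\ov Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $X$ by a bounded above complex $P$ of finitely generated graded
projective modules. By truncating such a resolution of $Y$, represent $Y$
by a bounded complex of finitely generated graded modules that are free
over $k[t]$. Then $C=\Hom_{\wt\La}(P,Y)$ is a complex of finitely
generated graded free $k[t]$-modules. The complexes $C$, $C/tC$, and
$C/(t-1)C$ compute $\Hom^{*,*}(X,Y)$, $\Hom^{*,*}(\ov X,\ov Y)$, and
$\Ext^*_\La(X^\natural,Y^\natural)$, respectively.

The $k[t]$-module $U=H^n(C)$ is finitely generated and graded, and $U/tU$
embeds in $H^n(C/tC)$. Since $U$ is zero in sufficiently low weights, (1)
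follows. As $t-1$ acts injectively on every graded module, one has
$H^n(C/(t-1)C)=U/(t-1)U$. Its dimension is the rank of $U$, which is at
most $\dim_kU/tU$. This proves (2).
\end{proof}

All of this applies to bimodules. The tensor product filtration on
$\La^e=\La\otimes_k\La^\op$ has associated graded algebra $\Ga^e$ and
Rees algebra $\wt\La^e=\wt\La\otimes_{k[t]}\wt\La^\op$. The diagonal
bimodule $\wt\La$ specializes to $\Ga$ and to $\La$, and both base change
functors commute with derived tensor products.

\section{Finite generation and vanishing lines}
\label{se:fg}

A finite dimensional algebra $\Ga$ satisfies \emph{(Fg)} if its
Hochschild cohomology $\HH^*(\Ga)$ is noetherian and $\Ext^*_\Ga(M,N)$ is
finitely generated over it for all modules $M$ and $N$; see \cite{EHSST}.

\bigskip

\emph{From here to the end of Section~\ref{se:vanishing}, the field $k$
  has characteristic $p>0$, and $\La$ is a filtered finite dimensional
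  $k$-algebra such that $\Ga=\gr\La$ satisfies \emph{(Fg)}.}

\subsection*{Central actions}
Let $R$ be the part of $\HH^*(\Ga)$ of even degree. This is a finitely
generated commutative $k$-algebra, bigraded by degree and weight, and
$\HH^*(\Ga)$ is a finitely generated $R$-module. Fix bihomogeneous
elements
\[
\zeta_1,\dots,\zeta_s\in R,\quad\text{of bidegrees $(d_j,w_j)$ with $d_j>0$,}
\]
that generate $R$ over the finite dimensional algebra $R^0$.

An element $\zeta\in R$ acts on a complex $Y$ of $\Ga$-modules or of
$\Ga$-bimodules through the morphism $\zeta\lotimes_\Ga Y$. These
morphisms are natural in $Y$ and commute with suspension. In particular,
the image of $R$ in $\End^{*,*}(Y)$ is central. Induction on the length
of complexes shows that $\Ext^*_\Ga(Y,Z)$ is a finitely generated
$R$-module for all $Y,Z$ in $\Db(\Ga)$.

Let $\sfT$ be the triangulated subcategory of $\Dgr(\wt\La^e)$ generated
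by the twists of $\wt\La$. For $X\in\sfT$, the complex $\ov X$ is built
from finitely many shifted twists of $\Ga$. Hence $\End^{*,*}(\ov X)$ is
a finitely generated $R$-module. Set
\[
I(X)=\{\,j\mid\text{$\zeta_j$ is not nilpotent in $\End^{*,*}(\ov X)$}\,\}.
\]

\subsection*{Vanishing lines}
When $I(X)$ is not empty, define the \emph{slope} of $X$ to be
\[
\mu(X)=\min\{w_j/d_j\mid j\in I(X)\}.
\]

\begin{lemma}
\label{le:line}
Let $X$ be an object of $\sfT$ with $I(X)\ne\varnothing$. There is a
constant $c$ such that
\[
\Hom^{n,w}(X,X)=0\quad\text{whenever}\quad w<\mu(X)\,n-c.
\]
\end{lemma}

\begin{proof}
The algebra $R^0$ is finite dimensional, and the $\zeta_j$ with
$j\notin I(X)$ act nilpotently on $\ov X$. So $\End^{*,*}(\ov X)$ is
generated by finitely many bihomogeneous elements over the subalgebra
generated by the $\zeta_j$ with $j\in I(X)$. Choose $c$ so that the
bidegrees of these elements satisfy $w\ge\mu(X)n-c$. Multiplication by
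$\zeta_j$, for $j\in I(X)$, preserves this inequality. Thus
$\Hom^{n,w}(\ov X,\ov X)=0$ for $w<\mu(X)n-c$, and
Lemma~\ref{le:rees}(1) completes the proof.
\end{proof}

\section{Towers of self-maps}
\label{se:towers}

In this section we lift self-maps from $\Ga$ to $\wt\La$ and prove
Theorem~\ref{ith:tower}.

\subsection*{Lifting powers}
Fix $X\in\sfT$ and a resolution $P$ of $X$ by a bounded above complex of
finitely generated graded projective $\wt\La^e$-modules. Let $\mcE$ be
its bigraded endomorphism dg algebra:
\[
\mcE^{n,w}=\prod_{i}\Hom(P^i,P^{i+n}(w)).
\]
The central element $t$ acts injectively on $\mcE$, and $\mcE/t\mcE$ is
the endomorphism dg algebra of $P/tP$. So the cohomology algebras of
$\mcE$ and $\mcE/t\mcE$ are $\End^{*,*}(X)$ and $\End^{*,*}(\ov X)$.

The next lemma is the only place in the construction of the tower where
the characteristic of $k$ is used.

\begin{lemma}
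\label{le:powers}
Let $\zeta\in R$ have bidegree $(n,w)$, let $m\ge1$, and set
$q=p^{m-1}$. There is an element $x\in\mcE^{qn,qw}$ with
$dx\in t^m\mcE$ whose image in $\mcE/t\mcE$ represents $\zeta^q$.
\end{lemma}

\begin{proof}
For $m=1$, lift any cycle representing $\zeta$. Suppose that $x$ has been
found for $m$, and write $dx=t^my$. Then $dy=0$, because $t$ acts
injectively. As $x$ has even degree,
\[
d(x^p)=t^mu\quad\text{where}\quad u=\sum_{a=0}^{p-1}x^a\,y\,x^{p-1-a}.
\]
Modulo $t$ both $x$ and $y$ are cycles, and the class $\zeta^q$ of $x$ is
central in $H(\mcE/t\mcE)$. The class of $u$ there is therefore
$p\,\zeta^{q(p-1)}[y]=0$. So one can write $u=dz+tu'$ with $z$ and $u'$
bihomogeneous. The element $x^p-t^mz$ represents $\zeta^{pq}$ modulo $t$,
and its differential is $t^{m+1}u'$.
\end{proof}

For a general $\zeta$, the next obstruction always lies in a group that
may be non-zero. On the edge this does not happen.

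\begin{proposition}
\label{pr:edge}
Let $X$ be an object of $\sfT$, and let $j\in I(X)$ satisfy
$w_j/d_j=\mu(X)$. For some $q\ge1$ there is a morphism
$v\colon X\to\Si^{qd_j}X(qw_j)$ with $\ov v=\zeta_j^q$.
\end{proposition}

\begin{proof}
Set $\mu=\mu(X)$ and let $c$ be as in Lemma~\ref{le:line}. Choose an
integer $m\ge1$ with $m>c-\mu$, and let $q$ and $x$ be given by
Lemma~\ref{le:powers} for $\zeta=\zeta_j$. Then $dx=t^my$, where $y$ is a
cycle of bidegree $(qd_j+1,\,qw_j-m)$. Since $qw_j=\mu qd_j$, one has
\[
qw_j-m<\mu(qd_j+1)-c.
\]
Lemma~\ref{le:line} shows that $y=dz$ for some $z$ of bidegree
$(qd_j,\,qw_j-m)$. The cycle $x-t^mz$ represents the required morphism.
\end{proof}

\begin{lemma}
\label{le:cone}
Let $X\in\sfT$ and $j\in I(X)$. If $v\colon X\to\Si^{qd_j}X(qw_j)$
satisfies $\ov v=\zeta_j^q$, then its cone $Y$ satisfies
$I(Y)\subseteq I(X)\smallsetminus\{j\}$.
\end{lemma}

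\begin{proof}
Up to twists there is an exact triangle
\[
\ov X\xra{\ \zeta_j^q\ }\Si^{qd_j}\ov X\xra{\ \alpha\ }\ov Y
\xra{\ \beta\ }\Si\ov X.
\]
Let $\zeta\in R$ be bihomogeneous, and suppose that it is zero on $\ov X$
or that it equals $\zeta_j^q$. In both cases naturality gives
$\zeta\alpha=0$ and $\beta\zeta=0$. The first equality means that the
action of $\zeta$ on $\ov Y$ factors through $\beta$. The second then
shows that $\zeta^2$ is zero on $\ov Y$.
\end{proof}

\subsection*{Towers}
A \emph{tower} for $\La$ is a sequence of exact triangles in $\Db(\La^e)$
\begin{equation}
\label{eq:tower}
K_{i-1}\xra{\ v_i\ }\Si^{n_i}K_{i-1}\lto K_i\lto\qquad(1\le i\le r)
\end{equation}
with $K_0=\La$ and $n_i>0$, such that $K_r\lotimes_\La M$ is perfect for
each $\La$-module $M$. We allow $r=0$. Note that $K_i\lotimes_\La M$ lies
in the thick subcategory of $\Db(\La)$ generated by $M$. A morphism
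$v\colon Y\to\Si^nY$ is \emph{nilpotent} if some iterate
$v^a\colon Y\to\Si^{an}Y$ is zero.

The following result contains Theorem~\ref{ith:tower}.

\begin{theorem}
\label{th:tower}
The algebra $\La$ has a tower, with $r\le s$. Given an exact functor
$\Phi$ from $\Db(\La^e)$ to a triangulated category, the tower can be
chosen so that each $\Phi(v_i)$ is either zero or not nilpotent.
\end{theorem}

\begin{proof}
Set $X_0=\wt\La$. Suppose that $X_{i-1}\in\sfT$ has been constructed and
that $I(X_{i-1})$ is not empty. Proposition~\ref{pr:edge} provides a
self-map $v$ of $X_{i-1}$ that lifts a power of some $\zeta_j$ with
$j\in I(X_{i-1})$. Every iterate of $v$ also has this property. So if
$\Phi(v^\natural)$ is nilpotent, we may assume that it is zero. Let $X_i$
be the cone of $v$. By Lemma~\ref{le:cone}, the set $I(X_i)$ is properly
contained in $I(X_{i-1})$. Hence $I(X_r)=\varnothing$ for some $r\le s$.
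Applying $(-)^\natural$ gives triangles \eqref{eq:tower}, with
$K_i=X_i^\natural$.

Let $M$ and $N$ be $\La$-modules, and consider the objects
\[
Y=X_r\lotimes_{\wt\La}\wt M\quad\text{and}\quad Z=\wt N
\]
of $\Dgr(\wt\La)$. Every $\zeta_j$ is nilpotent on $\ov{X_r}$, and hence
on $\ov Y$, which is the derived tensor product of $\ov{X_r}$ with a
$\Ga$-module. The finitely generated $R$-module $\Ext^*_\Ga(\ov Y,\ov Z)$
is therefore finite dimensional. Lemma~\ref{le:rees}(2) yields
\[
\Ext^n_\La(K_r\lotimes_\La M,N)=0\quad\text{for $n\gg0$.}
\]
Taking for $N$ the direct sum of the simple modules, one concludes that
$K_r\lotimes_\La M$ is perfect.
\end{proof}

\section{Vanishing of cohomology}
\label{se:vanishing}

We now draw consequences from the existence of a tower. Let $\Dsg(\La)$
be the Verdier quotient of $\Db(\La)$ by the perfect complexes, and set
\[
\tExt^n_\La(M,N)=\Hom_{\Dsg(\La)}(M,\Si^nN).
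\]

An algebra satisfying (Fg) has finite injective dimension over itself on
both sides; see \cite[\S2]{EHSST}. By Lemma~\ref{le:rees}(2), applied to
$\La$ and $\La^\op$ with $Y$ the Rees algebra, the same is true of $\La$.
Let $d$ be the injective dimension of $\La$. Then the natural map
\begin{equation}
\label{eq:tate}
\Ext^n_\La(M,N)\lto\tExt^n_\La(M,N)
\end{equation}
is bijective for $n>d$; see \cite[\S6.3]{Buchweitz}. When $\La$ is
self-injective, $d=0$ and $\Dsg(\La)$ is the stable module category
\cite{Rickard}.

\subsection*{Gaps}

\begin{theorem}
\label{th:gap}
Fix a tower \eqref{eq:tower} and set $g=1+\sum_{i=1}^r(n_i-1)$. If
$\Ext^n_\La(M,N)=0$ for $g$ consecutive integers $n>d$, then
$\tExt^n_\La(M,N)=0$ for all $n\in\bbZ$. In particular, $\La$ satisfies
the Auslander--Reiten conjecture.
\end{theorem}

\begin{proof}
Set $T^n_i=\tExt^n_\La(K_i\lotimes_\La M,N)$. The triangles
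\eqref{eq:tower} induce exact sequences
\[
T^{n-1}_{i-1}\lto T^n_i\lto T^{n-n_i}_{i-1}\lto T^n_{i-1}\lto T^{n+1}_i.
\]
If $T^n_{i-1}=0$ for $a\le n\le b$, it follows that $T^n_i=0$ for
$a+n_i\le n\le b+1$. By \eqref{eq:tate}, the groups $T^n_0$ vanish in $g$
consecutive degrees. So, by induction, the groups $T^n_{i-1}$ vanish in
\[
1+\sum_{l=i}^r(n_l-1)\ \ge\ n_i
\]
consecutive degrees, for each $1\le i\le r$.

One has $T^*_r=0$, since $K_r\lotimes_\La M$ is perfect. If $T^*_i=0$,
the exact sequences show that $T^*_{i-1}$ is periodic with period $n_i$.
As it vanishes in $n_i$ consecutive degrees, it is zero. Descending
induction gives $T^*_0=0$, which is the first assertion.

Suppose now that $\Ext^n_\La(M,M\oplus\La)=0$ for all $n>0$. Then
$\tExt^0_\La(M,M)=0$, so $M$ has finite projective dimension. If
$M\ne0$, that dimension is the largest $n$ with $\Ext^n_\La(M,\La)\ne0$.
Hence $M$ is projective.
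\end{proof}

\subsection*{Periodicity}

\begin{proposition}
\label{pr:periodic}
There is an integer $e\ge1$ such that, for each module $M$ of infinite
projective dimension, the thick subcategory of $\Dsg(\La)$ generated by
$M$ contains a non-zero object $W$ with $\Si^eW\cong W$.
\end{proposition}

\begin{proof}
Fix a tower and let $e$ be the product of the $n_i$. Choose $i$ maximal
such that $W=K_{i-1}\lotimes_\La M$ is not perfect; then $1\le i\le r$.
The morphism $v_i\lotimes_\La M$ has a perfect cone, so it is an
isomorphism $W\to\Si^{n_i}W$ in $\Dsg(\La)$.
\end{proof}

\begin{proposition}
\label{pr:nonnil}
The following statements hold.
\begin{enumerate}
\item If $\La$ has infinite global dimension, then $\HH^*(\La)$ contains
  a non-nilpotent homogeneous element of positive degree.
\item If $M$ has infinite projective dimension and $\Ext^*_\La(M,M)$ is
  graded commutative, then $\Ext^*_\La(M,M)$ contains a non-nilpotent
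  homogeneous element of positive degree.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi$ be the identity functor in case (1), and $-\lotimes_\La M$ in
case (2). Set $Y=\Phi(\La)$, so that the ring in question is the graded
commutative ring $\End^*(Y)$. Choose a tower as in
Theorem~\ref{th:tower}.

If $\Phi(v_l)=0$ for all $l\le i$, then $\Phi(K_i)$ is a non-zero finite
direct sum of shifts of $Y$. This cannot happen for $i=r$: in case (1)
every module would be perfect, and in case (2) the module $M$ would be.
So there is a least $i$ with $\Phi(v_i)\ne0$. Then $\Phi(v_i)$ is a
non-nilpotent self-map, of positive degree, of a finite direct sum of
shifts of $Y$.

A sufficiently high iterate of this map is given by a matrix whose
entries are homogeneous elements of positive degree in $\End^*(Y)$. If
all the entries were nilpotent, they would generate a nilpotent ideal, by
graded commutativity. The matrix would then be nilpotent, which is a
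contradiction.
\end{proof}

\section{Coideal subalgebras}
\label{se:coideal}

The field $k$ is again algebraically closed. In this section $L$ is a
finite dimensional $\bbZ^2$-graded Hopf algebra. We write $L_m$ for the
sum of its components with second coordinate $m$, and refer to $m$ as the
degree; \emph{homogeneous} always refers to the $\bbZ^2$-grading. We
assume that $L_m=0$ for $m<0$, and that $L_0=kA$ lies in bidegree
$(0,0)$, where $A$ is an abelian group of order prime to $p$.

Let $\pi\colon L\to kA$ be the projection, and set
\[
S=\{x\in L\mid(\id\otimes\pi)\Delta(x)=x\otimes1\}.
\]
Call a subalgebra $B\subseteq S$ \emph{admissible} if it is homogeneous,
is stable under conjugation by $A$, and satisfies
$\Delta(B)\subseteq L\otimes B$. Both $k$ and $S$ are admissible, one has
$S_0=k$, and multiplication $S\otimes kA\to L$ is bijective; see
\cite{Radford}.

\subsection*{Maximal subalgebras}

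\begin{lemma}
\label{le:maximal}
Let $B$ be admissible, and let $C$ be maximal among the admissible
subalgebras properly contained in $B$. There exist a homogeneous element
$x\in B$, an element $h\in A$, a character $\chi$ of $A$, and an integer
$N\ge2$, with the following properties.
\begin{enumerate}
\item $axa^{-1}=\chi(a)x$ for all $a\in A$.
\item $xb-(hbh^{-1})x\in C$ for all $b\in C$.
\item $B$ is a free left $C$-module with basis $1,x,\dots,x^{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the least degree with $C_n\ne B_n$; then $n>0$. The space
$B_n$ is graded by the first coordinate of $\bbZ^2$, by $A$ through the
coaction $(\pi\otimes\id)\Delta$, and by the characters of $A$ through
conjugation. These three gradings are compatible, because $A$ is abelian,
and $C_n$ is a graded subspace for each of them. Choose
$x\in B_n\smallsetminus C_n$ lying in a single component for all three.
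Then (1) holds for some $\chi$, and for some $h\in A$ one has
\begin{equation}
\label{eq:coproduct}
\Delta(x)\in h\otimes x+L\otimes C,
\end{equation}
since $B$ and $C$ agree in degrees less than $n$. The subalgebra
generated by $C$ and $x$ is thus admissible, and so it equals $B$.

For $b\in C$, set $\delta(b)=xb-(hbh^{-1})x$, and write
$\Delta(b)=\sum b_{(1)}\otimes b_{(2)}$ with $b_{(2)}\in C$. It follows
from \eqref{eq:coproduct} that
\[
\Delta(\delta(b))\in\sum hb_{(1)}\otimes\delta(b_{(2)})+L\otimes C.
\]
The subspace $\delta(C)$ is homogeneous and stable under conjugation by
$A$. Hence $C$ and $\delta(C)$ generate an admissible subalgebra of $B$.
As $C_0=k$ and $\delta(1)=0$, the space $\delta(C)$ lies in degrees
greater than $n$, so this subalgebra does not contain $x$. By maximality
it equals $C$, which proves (2).

Set $B^{(j)}=\sum_{i\le j}Cx^i$, with $B^{(-1)}=0$. From (2) and
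\eqref{eq:coproduct} one gets
\[
B^{(i)}B^{(j)}\subseteq B^{(i+j)},\qquad
\Delta(B^{(j)})\subseteq L\otimes B^{(j)},\qquad
\Delta(x^j)\in h^j\otimes x^j+L\otimes B^{(j-1)}.
\]
Let $N$ be least with $x^N\in B^{(N-1)}$. It exists because $x$ is
nilpotent, and $N\ge2$ because $x\notin C$. Then $B=B^{(N-1)}$.

If the elements $1,\dots,x^{N-1}$ were not independent over $C$, there
would be a non-zero $b\in C_m$, for some $m$, and an integer $j<N$ with
$bx^j\in B^{(j-1)}$. Applying $\Delta$ gives
\[
\sum b_{(1)}h^j\otimes b_{(2)}x^j\in L\otimes B^{(j-1)}.
\]
The component of $\Delta(b)$ in $L_m\otimes L$ is $b\otimes1$, since $b$
lies in $S$. So $bh^j\otimes x^j$ belongs to $L\otimes B^{(j-1)}$, and
hence $x^j\in B^{(j-1)}$. This contradicts the choice of $N$.
\end{proof}

\subsection*{Quantum complete intersections}
A \emph{quantum complete intersection} is an algebra
\[
Q=k\langle x_1,\dots,x_l\rangle/
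(x_i^{N_i},\ x_ix_j-q_{ij}x_jx_i\text{ for $j<i$})
\]
with $N_i\ge2$ and $q_{ij}\in k^\times$.

\begin{proposition}
\label{pr:pbw}
The algebra $L$ has a filtration by homogeneous subspaces such that
$\gr L\cong Q\rtimes A$, where $Q$ is a quantum complete intersection
whose parameters $q_{ij}$ are roots of unity.
\end{proposition}

\begin{proof}
Choose a maximal chain $k=B^0\subset\dots\subset B^l=S$ of admissible
subalgebras. Let $x_i,h_i,\chi_i,N_i$ be given by Lemma~\ref{le:maximal}
for $B^{i-1}\subset B^i$. The monomials $x_1^{a_1}\cdots x_i^{a_i}$ with
$0\le a_j<N_j$ form a basis of $B^i$, consisting of homogeneous
eigenvectors for $A$.

Assign positive integers $u_i$ to the $x_i$, and the value $\sum a_ju_j$
to a monomial, choosing $u_i$ larger than the value of every basis
monomial of $B^{i-1}$. We claim that the spans of the monomials of
bounded value form a filtration of $B^i$, and that $\gr B^i$ is the
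quantum complete intersection on $x_1,\dots,x_i$ with parameters
$\chi_j(h_{j'})$ for $j<j'\le i$.

Assume this for $B^{i-1}$. Write $x=x_i$, and let $\sigma$ be conjugation
by $h_i$. For basis monomials $b,b'$ of $B^{i-1}$ and $0\le a,a'<N_i$,
Lemma~\ref{le:maximal}(2) gives
\[
(bx^a)(b'x^{a'})\in b\,\sigma^a(b')\,x^{a+a'}+\sum_{j<a+a'}B^{i-1}x^j.
\]
Every basis monomial in $B^{i-1}x^j$ with $j<\min(a+a',N_i)$ has value
less than $(a+a')u_i$. If $a+a'\ge N_i$, the whole product is a
combination of such monomials. If $a+a'<N_i$, all terms but the first
are, and $\sigma^a(b')$ is a scalar multiple of $b'$. This proves the
claim for $B^i$.

The resulting filtration of $S$ is stable under $A$. It therefore extends
to $L=S\otimes kA$, with $A$ in degree zero, and $\gr L=(\gr S)\rtimes A$.
The parameters are values of characters of $A$, so they are roots of
unity.
\end{proof}

\section{Pointed Hopf algebras}
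\label{se:pointed}

It remains to pass from a Hopf algebra satisfying (P) to one of the kind
treated in the previous section.

\subsection*{Degenerations}

\begin{theorem}
\label{th:degenerate}
Every finite dimensional Hopf algebra $H$ satisfying \emph{(P)} has a
filtration such that $\gr H$ satisfies \emph{(Fg)}.
\end{theorem}

\begin{proof}
Suppose first that $H$ is pointed, with group $G$. The hypothesis on $G$
means that it has a normal Sylow $p$-subgroup with abelian quotient $A$.
The coradical filtration of $H$ is a Hopf algebra filtration
\cite[Lemma~5.2.8]{Montgomery}. Its associated graded Hopf algebra $H'$
has $kG$ in degree zero. Let $J$ be the kernel of the composite
\[
H'\lto kG\lto kA.
\]
This is a graded Hopf ideal. It is nilpotent, because the kernels of both
maps are. Hence $L=\bigoplus_{m\ge0}J^m/J^{m+1}$ is a $\bbZ^2$-graded
Hopf algebra with $L_0=kA$, as in Section~\ref{se:coideal}.

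If instead $H^*$ is pointed, carry out these two steps for $H^*$ and
dualize. A Hopf algebra filtration $(F_i)$ of a finite dimensional Hopf
algebra induces the filtration $(F_{-i-1}^\perp)$ of its dual, and the
two associated graded Hopf algebras are dual to each other. So $H$
degenerates in two steps to a $\bbZ^2$-graded Hopf algebra $L$ with
$L_0=(kA)^*$. This is the group algebra of the character group of $A$,
which we rename $A$. Thus $L$ is again as in Section~\ref{se:coideal}.

In both cases the second filtration is by graded subspaces. By
Lemma~\ref{le:compose}, the algebra $H$ has a filtration with associated
graded algebra $L$, for a grading that coarsens the $\bbZ^2$-grading.
Proposition~\ref{pr:pbw} and a second application of
Lemma~\ref{le:compose} now give a filtration with
$\gr H\cong Q\rtimes A$.

Bergh and Oppermann proved that a quantum complete intersection satisfies
(Fg) if and only if its parameters are roots of unity
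\cite[Theorem~5.5]{BO}. So $Q$ satisfies (Fg). As the order of $A$ is
invertible in $k$, the algebras $Q$ and $Q\rtimes A$ are separably
equivalent: $Q$ is a bimodule summand of $Q\rtimes A$, and $Q\rtimes A$
is a bimodule summand of $(Q\rtimes A)\otimes_Q(Q\rtimes A)$. Over an
algebraically closed field, (Fg) is invariant under separable equivalence
\cite{Bergh:2023}. Therefore $Q\rtimes A$ satisfies (Fg).
\end{proof}

\subsection*{Applications}
A finite dimensional Hopf algebra is self-injective. In view of
Theorem~\ref{th:degenerate}, the results of Section~\ref{se:vanishing}
thus apply to $H$ with $d=0$.

\begin{proof}[Proof of Theorem~\ref{ith:gap} and Corollary~\ref{ico:AR}]
The theorem is a special case of Theorem~\ref{th:gap}. If $M$ is not
projective, then $\tExt^0_H(M,M)\ne0$, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ith:periodic}]
Since $H$ is not semisimple, the trivial module $k$ is not projective,
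and so has infinite projective dimension. The algebra
$H^*(H,k)=\Ext^*_H(k,k)$ is graded commutative, so (1) follows from
Proposition~\ref{pr:nonnil}(2). For (2), apply
Proposition~\ref{pr:periodic} to a non-projective module in the given
subcategory, and represent $W$ by a module without projective summands.
\end{proof}

\begin{remark}
Vanishing of $\Ext$ and projectivity are unaffected by extension of the
base field. Theorem~\ref{ith:gap} and Corollary~\ref{ico:AR} therefore
hold over any field of characteristic $p$, provided that (P) holds over
its algebraic closure. In particular, they hold for every finite
dimensional connected Hopf algebra in positive characteristic.
\end{remark}

\end{document}
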